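\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\U}{\mathrm{T}^1}
\newcommand{\term}[1]{{\bf #1}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title{Divide monodromies and affine antitwists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dehornoy and Liechti showed that every divide monodromy is a product of two piecewise affine involutions, called antitwists.
We prove that these can be made affine reflections of one translation surface, with a product of trace greater than two, exactly when the divide is taut on a hyperbolic orbifold.
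The periods and the stretch factor are then given by a quadratic form with one variable per face, and the monodromy determines the orbifold and the homotopy class of the divide.
We also obtain a linear criterion for the absence of monogons and bigons, a sharp lower bound on the stretch factor for all divides on hyperbolic orbifolds, and a sharp form of the Ba'cfi-construction of pseudo-Anosov maps.
\end{abstract}

\maketitle

\section{Introduction}

A \term{divide} on a closed orientable 2-orbifold~$\OO$ is a multicurve~$\gamma$ in general position that cuts~$\OO$ into discs, the faces, coloured like a chessboard.
The unit vectors tangent to~$\gamma$ form a fibred link in~$\U\OO$, whose monodromy~$f_\gamma$ is a \term{divide monodromy}.
The construction is due to Birkhoff for geodesics~\cite{Birkhoff}, to A'Campo for the disc~\cite{ACampo} and to Ishikawa for general surfaces~\cite{Ishikawa}.
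Fried showed that~$f_\gamma$ is pseudo-Anosov when~$\gamma$ is geodesic for a hyperbolic metric~\cite{Fried}.

Dehornoy and Liechti proved that the divide monodromies are the products~$\tau_v\circ\tau_h$ of two antitwists of a Ba'cfi-tiled surface~$S$~\cite[Theorems 1.1 and 1.2]{DL}; we recall these notions in Section~\ref{S:defi}.
For geodesic multicurves, Marty later wrote the first-return maps of the other Birkhoff sections with the same boundary as products of Dehn twists~\cite{Marty}, and Tsang constructed veering branched surfaces and Markov partitions when all faces have at least four sides~\cite{Tsang}.

An antitwist is affine on each of its cylinders, but its derivative varies from one cylinder to the next.
So the factorization of~\cite{DL} displays the flat structure of~$f_\gamma$ only when all faces of one colour have the same number of sides.
Our main result removes this restriction and gives the exact range in which an affine factorization of this kind exists.

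Call~$\gamma$ \term{reduced} if~$\OO$ is hyperbolic and~$\gamma$ lifts to a family of embedded lines in~$\Hy^2$, any two of which cross at most once.
Call it \term{taut} if, moreover, no two lines have the same endpoints.
Geodesic divides on hyperbolic orbifolds are taut, although a minimal configuration need not be realized by hyperbolic geodesics~\cite{HassScott}.

Let~$n_F$ be the order of the cone point in the face~$F$, with~$n_F=1$ if there is none.
For a real function~$u$ on the set of faces, put
\[
Q_s(u)=(s^2-4)\sum_F\frac{u(F)^2}{n_F}+\sum_v\big(b_v^2+w_v^2-s\,b_vw_v\big).
\]
Here~$v$ runs over the double points, $b_v$ and~$w_v$ are the sums of the values of~$u$ in the two black and in the two white corners at~$v$, and the term is halved if~$v$ is a cone point.
Throughout, $s=t+t^{-1}$ with~$t>1$.
The \term{weight} of a corner~$a$, with adjacent corners~$a^\pm$ and opposite corner~$a^*$, is
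\[
m(a)=\frac{t\,u(a)+t^{-1}u(a^*)-u(a^+)-u(a^-)}{s^2-4}.
\]
A \term{positive solution} is a pair~$(t,u)$ with~$u\in\ker Q_s$ and all weights positive.
The corners correspond to the sides of the squares of~$S$, and the weights of a positive solution define a measured foliation~$\FF_u$, see Section~\ref{S:periods}.
All mapping classes are taken relative to the set~$V$ of vertices of the squares, which stand for the boundary components of the fibre.

\begin{theorem}\label{T:main}
For a divide~$\gamma$ with monodromy~$f_\gamma=\tau_v\circ\tau_h$, the following are equivalent.
\begin{enumerate}
\item[(i)] The divide~$\gamma$ is taut.
\item[(ii)] There are~$t>1$ and a translation structure on~$S$, with cone points in~$V$, for which~$\tau_h$ and~$\tau_v$ are isotopic to affine involutions with derivatives
$\left(\begin{smallmatrix}0&t\\1/t&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&1/t\\t&0\end{smallmatrix}\right)$.
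\item[(iii)] The class~$f_\gamma$ is pseudo-Anosov, its invariant foliations are orientable, and it preserves their orientations.
\item[(iv)] There is a positive solution~$(t,u)$ such that~$\FF_u$ has no saddle connection.
\end{enumerate}
In this case~$s$ is the largest real root of~$\det Q_s$, the kernel of~$Q_s$ is a line, and the stretch factor is~$t^2$.
In~{\rm(ii)}, one can take the period of a side~$a$ to be~$(t\,m(a),m(a^*))$ if~$a$ is horizontal and~$(m(a^*),t\,m(a))$ if~$a$ is vertical.
\end{theorem}

For geodesic divides, (i)$\Rightarrow$(iii) is Fried's observation. The converse and the formulas are the new part.
The proof also shows that~$t$ is the exponential growth rate of the graph dual to the lift of~$\gamma$.

In~\cite[Question 8.1]{DL}, Dehornoy and Liechti ask for a test on~$S$ that replaces the search for immersed monogons and bigons. Positivity is such a test.

\begin{theorem}\label{T:reduced}
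A divide is reduced if and only if it has a positive solution.
\end{theorem}

The correspondence of~\cite{DL} from divides to products of antitwists is surjective.
Over the maps of Theorem~\ref{T:main} we determine its fibres.
Two taut divides on~$\OO$ are \term{homotopic} if their lines have the same pairs of endpoints.

\begin{theorem}\label{T:rigid}
Let~$\gamma$ be a taut divide on~$\OO$ and let~$\gamma'$ be any divide on any orbifold~$\OO'$.
Then~$f_\gamma$ and~$f_{\gamma'}$ are conjugate by an orientation-preserving map if and only if~$\gamma'$ is taut and some orbifold homeomorphism~$\OO\to\OO'$ takes~$\gamma$ to a divide homotopic to~$\gamma'$.
\end{theorem}

The form~$Q_s$ is also useful for divides that are not taut.
Let~$d$ be the number of double points, those at cone points counting one half.
Put~$\bar p=2d/\sum_{F\text{ black}}n_F^{-1}$ and~$\bar q=2d/\sum_{F\text{ white}}n_F^{-1}$.
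On a surface, these are the average numbers of sides of the black and of the white faces.
The next result answers~\cite[Question 8.4]{DL}.

\begin{theorem}\label{T:bound}
The monodromy of any divide on a hyperbolic orbifold~$\OO$ has a pseudo-Anosov piece.
The largest stretch factor~$\lambda$ of such a piece satisfies
\[
\lambda+\lambda^{-1}+2\ge(\bar p-2)(\bar q-2),
\qquad\text{and hence}\qquad
\sqrt\lambda\ge\frac{\sqrt d+\sqrt{|\chi(\OO)|}}{\sqrt d-\sqrt{|\chi(\OO)|}}.
\]
The first inequality is an equality if and only if, in the universal cover, all faces of the same colour have the same number of sides.
\end{theorem}

The Ba'cfi-construction~\cite[Theorem 1.6]{DL} gives a pseudo-Anosov map with stretch factor at least~$5/2$ when all cylinders have width at least~5.
We sharpen both the hypothesis and the conclusion.
The \term{weighted width}~$p_F$ of a cylinder~$F$ is its width times the exponent of the antitwist on it.

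\begin{theorem}\label{T:construction}
Suppose that~$1/p_F+1/p_G<1/2$ whenever a horizontal cylinder~$F$ and a vertical cylinder~$G$ share a square.
Then~$\tau_v\circ\tau_h$ satisfies the conditions of Theorem~\ref{T:main}.

In particular, lower bounds~$p$ and~$q$ on the horizontal and vertical weighted widths force~$\tau_v\circ\tau_h$ to be pseudo-Anosov if and only if~$1/p+1/q<1/2$.
They then give~$\lambda+\lambda^{-1}+2\ge(p-2)(q-2)$, and this is attained.
If all widths are at least~5, the least possible stretch factor is~$(7+3\sqrt5)/2\approx6.854$.
\end{theorem}

We do not determine the Nielsen--Thurston type of the monodromy of every divide that is not taut; see Section~\ref{S:questions}.

Several ingredients come from elsewhere.
We produce positive solutions by Patterson's construction~\cite{Patterson}.
The form~$Q_s$ is a planar relative of the matrix that Okun and Scott use to invert the growth series of a cube complex~\cite{OkunScott}.
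Theorem~\ref{T:reduced} is a hyperbolic analogue of the criterion of Kenyon and Schlenker for rhombic embeddings~\cite{KS}, and its proof uses piecewise affine actions on the circle like those that Ghys and Hashiguchi obtained from sections of genus one~\cite{Ghys,Hashiguchi}.
The implication (iii)$\Rightarrow$(iv) uses graded curves, as in~\cite{Seidel,HKK}.
Theorem~\ref{T:rigid} is close to a result of Rodr\'iguez Migueles on the complement of the lift of one homologically nontrivial geodesic~\cite{Rodriguez}.

Sections~\ref{S:defi} and~\ref{S:periods} contain the definitions and the linear algebra.
Theorem~\ref{T:reduced} is proved in Section~\ref{S:circle}, Theorem~\ref{T:main} in Section~\ref{S:converse} and Theorem~\ref{T:rigid} in Section~\ref{S:rigid}.
Section~\ref{S:stretch} deals with stretch factors, and Section~\ref{S:questions} lists some questions.

\section{Definitions}\label{S:defi}

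\subsection{Ba'cfi-tiled surfaces and antitwists}
Let~$S$ be a closed connected surface obtained by gluing unit squares by translations.
Sides and cores of cylinders are oriented towards the east or the north.
For a side~$a$, let~$F(a)$ be the cylinder whose core crosses~$a$. It is horizontal if~$a$ is vertical, and vice versa.
Let~$a^+$ and~$a^-$ be the sides whose midpoints are reached from that of~$a$ along the vectors~$\pm(\frac12,\frac12)$.
The surface is \term{Ba'cfi-tiled} if~$a^{++}=a^{--}$ for all~$a$. We then denote this side by~$a^*$.

Give each cylinder~$F$, of width~$k_F$, an exponent~$n_F\ge1$, and put~$p_F=n_Fk_F$.
The horizontal \term{antitwist} acts on a horizontal cylinder~$F=\R/k_F\Z\times[0,1]$ by
\[
\tau_h(x,y)=\big(x+1+(p_F-2)y,\ 1-y\big).
\]
The vertical antitwist~$\tau_v$ is defined by exchanging the two coordinates.
Both are orientation-reversing involutions of~$(S,V)$.
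If~$c_F$ is the core of~$F$, then in~$\HH_1(S,V)$ we have
\begin{equation}\label{E:action}
\tau_h(a)=\begin{cases}a^*&\text{if $a$ is horizontal,}\\
n_{F(a)}c_{F(a)}-a^--a-a^+&\text{if $a$ is vertical,}\end{cases}
\end{equation}
and symmetrically for~$\tau_v$. We write~$f=\tau_v\circ\tau_h$.

\subsection{Divides}
Our conventions follow~\cite{DL}. A divide has at least one double point and each face contains at most one cone point.
A double point may lie at a cone point of order~2, where~$\gamma$ is the quotient of an ordinary crossing. Otherwise~$\gamma$ avoids the cone points.
Each edge of~$\gamma$ has a left and a right extremity, as seen from its white face.

\begin{theorem}[{\cite[Sections 3--5]{DL}}]\label{T:DL}
The fibre of a divide~$\gamma$, with its boundary components collapsed to points, is a Ba'cfi-tiled surface.
Its squares are the edges of~$\gamma$, and its horizontal and vertical cylinders are the black and the white faces.
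The monodromy is~$\tau_v\circ\tau_h$, the exponents being the orders of the cone points.
Every Ba'cfi-tiled surface with exponents~$n_F\ge1$ arises in this way.
\end{theorem}

In this dictionary a side~$a$ is a corner of the face~$F(a)$, and~$a,a^+,a^*,a^-$ are the corners around a double point in cyclic order, with~$a^*=a$ at a cone point.
The bottom and right sides of a square are the two corners along the corresponding edge at its right extremity. The top and left sides are those at its left extremity.
There are~$2d$ squares, and~$\chi(\OO)=\sum_Fn_F^{-1}-d$.

\subsection{Weights}
We write~$u(a)$ for~$u(F(a))$.

\begin{lemma}\label{L:weights}
A function~$m$ on the sides is the weight function of~$u$ if and only if
\begin{equation}\label{E:total}
u(a)=t\,m(a)+m(a^+)+t^{-1}m(a^*)+m(a^-)\quad\text{for all }a.
\end{equation}
In this case
\begin{equation}\label{E:half}
t\,m(a)+m(a^\pm)=\frac{t\,u(a)-u(a^\mp)}{t-t^{-1}},
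\end{equation}
and~$u\in\ker Q_s$ if and only if
\begin{equation}\label{E:kernel}
n_F\sum_{F(a)=F}m(a^\pm)=u(F)\quad\text{for all }F.
\end{equation}
The left-hand side of~\eqref{E:kernel} does not depend on the sign.
\end{lemma}

\begin{proof}
Let~$g$ be the shift~$a\mapsto a^+$. Since~$g^4=1$, we have
\[
(t+t^{-1}g^2+g+g^3)(t+t^{-1}g^2-g-g^3)=(t-t^{-1})^2=s^2-4.
\]
This gives the first claim, and~\eqref{E:half} follows by substitution.
In terms of sides,
\[
Q_s(u)=(s^2-4)\sum_F\frac{u(F)^2}{n_F}+\sum_au(a)\big(u(a)+u(a^*)-s\,u(a^+)\big).
\]
As~$a$ runs over the sides with~$F(a)=F$, both~$F(a^+)$ and~$F(a^-)$ run over the cylinders that cross~$F$, once for each square of~$F$. So~$\sum u(a^+)=\sum u(a^-)$.
It follows that half the derivative of~$Q_s$ with respect to~$u(F)$ is~$(s^2-4)\big(u(F)/n_F-\sum m(a^\pm)\big)$, for either sign.
\end{proof}

\section{The action of the antitwists on periods and foliations}\label{S:periods}

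Given~$t$ and~$u$, put
\begin{equation}\label{E:periods}
\big(\omega'_u(a),\omega_u(a)\big)=\begin{cases}(t\,m(a),\,m(a^*))&\text{if $a$ is horizontal,}\\(m(a^*),\,t\,m(a))&\text{if $a$ is vertical.}\end{cases}
\end{equation}
Consider a square in the horizontal cylinder~$F$ and the vertical cylinder~$G$.
By~\eqref{E:half}, the sum of~$\omega_u$ over its bottom and right sides is~$(t\,u(F)-u(G))/(t-t^{-1})$, and so is the sum over its left and top sides.
Hence~$\omega_u$, and by symmetry~$\omega'_u$, are classes in~$\HH^1(S,V;\R)$.

\begin{proposition}\label{P:linear}
For~$u\in\ker Q_s$ we have~$\tau_h^*\omega_u=t^{-1}\omega'_u$ and~$\tau_v^*\omega'_u=t^{-1}\omega_u$.
The map~$u\mapsto\omega_u$ is an isomorphism from~$\ker Q_s$ onto the eigenspace of~$f^*$ in~$\HH^1(S,V;\R)$ for the eigenvalue~$t^2$.
\end{proposition}

\begin{proof}
For a horizontal side~$a$ we have~$\omega_u(\tau_ha)=m(a)=t^{-1}\omega'_u(a)$.
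The core~$c_F$ is homologous to~$\sum_{F(a)=F}a^\pm$. So for horizontal~$F$, equation~\eqref{E:kernel} says that~$n_F\,\omega_u(c_F)=u(F)$.
For a vertical side~$a$, equations~\eqref{E:action} and~\eqref{E:total} then give
\[
\omega_u(\tau_ha)=u(a)-m(a^+)-t\,m(a)-m(a^-)=t^{-1}m(a^*)=t^{-1}\omega'_u(a).
\]
The case of~$\tau_v$ is symmetric. Since the antitwists are involutions, $f^*\omega_u=t^2\omega_u$.
The map~$u\mapsto\omega_u$ is injective by~\eqref{E:total}.

Conversely, let~$f^*\omega=t^2\omega$ and put~$\omega'=t\,\tau_h^*\omega$, so that~$\tau_v^*\omega'=t^{-1}\omega$.
Put~$m(a)=\omega(a)/t$ for vertical~$a$ and~$m(a)=\omega'(a)/t$ for horizontal~$a$.
The first line of~\eqref{E:action} shows that~$\omega'$ and~$\omega$ are given by~\eqref{E:periods}.
Put~$u(F)=n_F\,\omega(c_F)$ for horizontal~$F$ and~$u(F)=n_F\,\omega'(c_F)$ for vertical~$F$.
Then~\eqref{E:kernel} holds, and the second line of~\eqref{E:action} gives~\eqref{E:total}.
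So~$u\in\ker Q_s$ and~$\omega=\omega_u$.
\end{proof}

Let~$(t,u)$ be a positive solution, so that~$\omega_u$ is positive on every side.
Represent~$\omega_u$ on each square by the differential of a function that is affine in each variable separately.
This function is strictly increasing in both variables. Its level sets define an oriented measured foliation~$\FF_u$, singular at most along~$V$.
Leaves enter a square at the top or on the left, and leave it at the bottom or on the right. There is one prong in each NW corner and one in each SE corner.
We define~$\FF'_u$ from~$\omega'_u$ in the same way.
A \term{saddle connection} is a leaf, or later a flat segment, that joins two points of~$V$, possibly equal, and contains no other.

\begin{proposition}\label{P:foliation}
Let~$(t,u)$ be a positive solution. Then~$f$ is pseudo-Anosov if and only if~$\FF_u$ has no saddle connection.
In this case its stretch factor is~$t^2$, and Theorem~\ref{T:main}{\rm(ii)} holds with the periods~\eqref{E:periods}.
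\end{proposition}

\begin{proof}
Two closed forms that have the same class in~$\HH^1(S,V;\R)$ and are positive along all horizontal lines define isotopic measured foliations.
Indeed, one interpolates linearly between their local primitives, and slides each point along its horizontal line so as to keep the value of the primitive constant.
Since~$\tau_h$ preserves oriented horizontal lines, Proposition~\ref{P:linear} gives~$\tau_h^*\FF_u=t^{-1}\FF'_u$ up to isotopy.
Using vertical lines, we get~$\tau_v^*\FF'_u=t^{-1}\FF_u$.
Hence~$f^*\FF_u=t^2\FF_u$ and~$f^*\FF'_u=t^{-2}\FF'_u$.

We now use standard facts from~\cite{FLP}.
If~$\FF_u$ has no saddle connection, then every essential closed curve in~$S\setminus V$ has positive measure. So none is periodic under~$f$, and~$f$ is pseudo-Anosov.
If~$f$ is pseudo-Anosov, then~$\FF_u$ and~$\FF'_u$ represent its two invariant foliations. These give positive measure to every essential arc, so there is no saddle connection.
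They define a translation structure with~$[dx]=\omega'_u$ and~$[dy]=\omega_u$.
A flat structure is determined up to isotopy by its two measured foliations. So~$\tau_h$ and~$\tau_v$ are isotopic to affine maps with the stated derivatives.
The squares of these maps are translations isotopic to the identity relative to~$V$, hence trivial.
\end{proof}

\section{The circle at infinity and the proof of Theorem~\ref{T:reduced}}\label{S:circle}

\subsection{From a reduced divide to a positive solution}
Let~$\gamma$ be a reduced divide on~$\OO=\Hy^2/\Gamma$, and let~$\tilde\gamma$ be its lift.
Each line of~$\tilde\gamma$ is invariant under a hyperbolic element, so it has two endpoints.
Two lines with a common endpoint are invariant under a common hyperbolic element. They therefore share both endpoints and, since they cannot cross infinitely often, are disjoint.
Thus two crossing lines cut~$\Hy^2$ into four \term{quadrants}, one for each corner, and each quadrant meets~$\partial\Hy^2$ in an arc with nonempty interior.

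\begin{lemma}\label{L:pinwheel}
Let~$x$ be a face of~$\tilde\gamma$.
The quadrants of the corners~$a^+$, where~$a$ runs over the corners of~$x$, tile the complement of~$x$. The same holds for the corners~$a^-$.
Every point of~$\partial\Hy^2$ lies in the open arc cut off from~$x$ by the line through one of its sides.
\end{lemma}

\begin{proof}
Let~$\ell_1,\dots,\ell_p$ be the lines through the successive sides of~$x$, oriented with~$x$ on their left.
Let~$R_i$ be the open ray of~$\ell_i$ that follows the $i$th side.
It lies to the right of~$\ell_{i+1}$, so it misses the closure of~$x$.
If~$R_i$ and~$R_j$ met, then at their only crossing each of~$\ell_i$ and~$\ell_j$ would cross the other from left to right, which is impossible.
So the rays are disjoint. They cut the complement of~$x$ into the~$p$ quadrants that lie to the left of~$\ell_i$ and to the right of~$\ell_{i+1}$.
This proves the first claim for one sign, and reversing the orientation of the plane gives the other.
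The half-open arcs from the endpoint of~$R_i$, included, to that of~$R_{i+1}$ cover~$\partial\Hy^2$, and the $i$th one lies in the open arc to the right of~$\ell_{i+1}$.
\end{proof}

\begin{proposition}\label{P:patterson}
A reduced divide has a positive solution~$(t,u)$, where~$t$ is the exponential growth rate of the graph dual to~$\tilde\gamma$.
For this solution, $\FF_u$ has no saddle connection if and only if~$\gamma$ is taut.
\end{proposition}

\begin{proof}
Let~$D(x,y)$ be the number of lines that separate the faces~$x$ and~$y$.
By Lemma~\ref{L:pinwheel}, if~$x\ne y$ then one of these lines contains a side of~$x$. So~$D$ is the distance in the dual graph, which is quasi-isometric to~$\Hy^2$.
The largest cardinality~$N_n$ of a sphere of radius~$n$ is submultiplicative. Hence~$t=\lim N_n^{1/n}>1$ exists and~$N_n\ge t^n$.
There are finitely many orbits of faces, so for any base face~$x_0$ the series~$P(r)=\sum_yr^{-D(x_0,y)}$ converges for~$r>t$ and tends to infinity as~$r$ decreases to~$t$.

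Place a unit mass~$\delta_y$ in each face, equivariantly.
Along a suitable sequence~$r\to t$, the measures~$P(r)^{-1}\sum_yr^{-D(x,y)}\delta_y$ converge for all~$x$ to measures~$\mu_x$ on~$\partial\Hy^2$.
These are nonzero, equivariant and mutually equivalent. They have full support, since~$\Gamma$ acts minimally.
If~$x$ and~$x'$ are adjacent along a line~$\ell$, then
\begin{equation}\label{E:conformal}
\mu_{x'}=t\,\mu_x\quad\text{on the open arc that lies on the same side of $\ell$ as $x'$.}
\end{equation}
By the last claim of Lemma~\ref{L:pinwheel}, the mass of an atom could be multiplied by~$t$ indefinitely by moving from face to face. The total masses are bounded, so there are no atoms.

Let~$u(F)$ be the total mass of~$\mu_x$ for a lift~$x$ of~$F$.
For a corner~$a$ of~$x$, let~$t\,m(a)>0$ be the $\mu_x$-measure of the arc of its quadrant.
By~\eqref{E:conformal}, the arcs of~$a^\pm$ and~$a^*$ have $\mu_x$-measures~$m(a^\pm)$ and~$t^{-1}m(a^*)$. This gives~\eqref{E:total}.
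Lemma~\ref{L:pinwheel} gives~\eqref{E:kernel}. So~$(t,u)$ is a positive solution.

We now describe the leaves of~$\FF_u$.
Let~$q$ be an edge of~$\tilde\gamma$ with black face~$x$, and let~$I_q$ be the open arc at infinity on the black side of its line.
The leaves in the corresponding square form an interval of measure~$\mu_x(I_q)$.
Label them by the points of~$I_q$, preserving the measure, so that the SW corner corresponds to the right-hand end of the line.
By~\eqref{E:periods} and~\eqref{E:conformal}, the leaves through a vertical side~$a$ are labelled by the arc of the quadrant~$a$, and those through a horizontal side~$a$ by the arc of~$a^*$. The two squares along a side induce the same labelling.

So a leaf lifts to a path of edges of~$\tilde\gamma$, each run from left to right, with a constant label~$\xi$ that lies in all the arcs~$I_q$.
The leaf ends in~$V$ precisely when the path reaches a line that has~$\xi$ as an endpoint. The same holds backwards.

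Suppose that~$\gamma$ is taut. A saddle connection would give a path that leaves a line~$\ell$ with endpoint~$\xi$ and returns to it, without meeting it in between.
The first and the last edge both have~$\xi$ on their black side, so they are directed across~$\ell$ in the same way.
One leaves~$\ell$ and the other arrives at~$\ell$, so they lie on opposite sides of~$\ell$. This is a contradiction.

Suppose instead that two lines~$\ell,\ell'$ have the same endpoints. They bound a strip that is invariant under a hyperbolic element~$g$.
Take an edge in the strip with its left extremity on~$\ell$, and follow the leaf that starts at its NW corner. Its label is fixed by~$g$, and it cannot leave the strip without ending in~$V$.
If it never ended, it would visit the same $\langle g\rangle$-orbit of edges twice, and would be a closed leaf of~$\FF_u$. This is impossible for a leaf that starts in~$V$. So it is a saddle connection.
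\end{proof}

\subsection{From a positive solution to a reduced divide}

\begin{proof}[Proof of Theorem~\ref{T:reduced}]
One direction is Proposition~\ref{P:patterson}. For the other, let~$(t,u)$ be a positive solution for an arbitrary divide. We rebuild the circle at infinity from the weights.

For each corner~$a$, let~$C_a$ be an oriented circle made of four arcs, labelled~$a,a^+,a^*,a^-$, of lengths~$t\,m(a)$, $m(a^+)$, $t^{-1}m(a^*)$, $m(a^-)$.
Its length is~$u(a)$ by~\eqref{E:total}. Its four division points correspond to the four half-edges at the double point, taken in a local chart if this is a cone point.
We make two kinds of identifications.
\begin{itemize}
\item Identify~$C_a$ with~$C_{a^+}$ by the map that preserves the labels and is affine on each arc.
The branch of~$\gamma$ between~$a$ and~$a^+$ divides~$C_a$ into two halves. The map has slope~$t^{-1}$ on the half containing the label~$a$, and slope~$t$ on the other half.
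\item Let~$a$ and~$a'$ be corners of a face at the two ends of an edge.
The branch through this edge divides~$C_a$ and~$C_{a'}$ into halves, whose lengths agree by~\eqref{E:half}.
Identify the circles by the isometry that matches the halves.
\end{itemize}
The holonomy around the four corners along an edge is trivial.
The holonomy around a double point is trivial, or of order~2 if it is a cone point.
Around a face~$F$, each corner advances the division point that corresponds to the forward direction of~$\partial F$ by~$m(a^\pm)$, with a fixed sign.
By~\eqref{E:kernel}, the holonomy is therefore a rotation of order~$n_F$.

We obtain an action of the orbifold fundamental group on a circle, which is faithful on the local groups.
So the universal cover of~$\OO$ has no cone points, and it is a sphere or a plane. Over it, all the circles are identified with one circle~$C$.
Each oriented curve of~$\tilde\gamma$ has a forward and a backward point in~$C$, since the identifications preserve these division points along the curve.
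At a crossing, the four points are distinct and have the same cyclic order as the four half-edges.

It follows that no curve of~$\tilde\gamma$ crosses itself, and that all crossings of two given curves have the same sign.
The curves are thus separating, so successive crossings of two of them have opposite signs. Hence two curves cross at most once.
A closed curve would cross some other curve a positive even number of times, so all curves are lines.

It remains to see that~$\OO$ is hyperbolic. Each face~$x$ of~$\tilde\gamma$ defines a length measure~$\mu_x$ on~$C$.
By the computation of the holonomy, the arcs labelled~$a^+$, for~$a$ a corner of~$x$, cover~$C$. On each of them, the measure of a neighbouring face is~$t\mu_x$.
By induction, $t^n\mu_x\le\sum_y\mu_y$, where~$y$ runs over the faces within~$n$ steps of~$x$.
The total masses are bounded, so the dual graph grows exponentially and~$\OO$ is hyperbolic.
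\end{proof}

\section{Orientable monodromies and the proof of Theorem~\ref{T:main}}\label{S:converse}

In this section we assume Theorem~\ref{T:main}(iii).
So~$f$ is isotopic to a map~$\phi$ that is affine, with derivative~$\mathrm{diag}(\lambda,\lambda^{-1})$ and~$\lambda>1$, for a translation structure~$X$ on~$S$. We choose~$X$ to induce the same orientation as the tiling.
The antitwists conjugate~$f$ to its inverse. So they exchange the two foliations up to scale, and they too are isotopic to affine maps of~$X$.
We compare~$X$ with the tiling in three steps.

Let~$\tau_h^0$ and~$\tau_v^0$ be given by the formulas for the antitwists with all exponents equal to~0. Then
\begin{equation}\label{E:three}
f=(\tau_v\tau_v^0)\,(\tau_v^0\tau_h^0)\,(\tau_h^0\tau_h).
\end{equation}
The outer factors are right-handed multitwists along the vertical and the horizontal cores.
Both~$\tau_h^0$ and~$\tau_v^0$ reverse the SW--NE diagonal of each square.
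So the middle factor fixes these diagonals pointwise. Its derivative is~$\left(\begin{smallmatrix}-1&2\\-2&3\end{smallmatrix}\right)$, so it is a right-handed multitwist along the cores of all the cylinders of slope~1 into which the diagonals cut~$S$.
These are the three multitwists of A'Campo and Ishikawa.

\subsection{Cone angles}

\begin{lemma}\label{L:angles}
All cone points of~$X$ lie in~$V$, and each vertex has the same angle in~$X$ as in the tiling.
\end{lemma}

\begin{proof}
Let~$z$ and~$z'$ be the SW and NE corners of a square~$q$, and let~$2\pi\nu$ be the angle of the tiling at~$z$. Both antitwists send~$z$ to~$z'$.
Give~$S\setminus V$ a complete hyperbolic metric of finite area. Lift the cusps~$z$ and~$z'$ to its circle at infinity, and let the lines~$R$ and~$R'$ be the complements of the two lifts.
The far ends of the lifted sides that issue from these points form sequences~$(r_j)$ in~$R$ and~$(r'_j)$ in~$R'$.
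Number them counterclockwise, so that the $j$th side leaves in the direction~$j\pi/2$, and so that~$q$ lies between~$r_0$ and~$r_1$ and between~$r'_2$ and~$r'_3$. One turn around~$z$ shifts the index by~$4\nu$.

The antitwists have lifts that induce decreasing maps~$R\to R'$ with
\[
\tilde\tau_h(r_j)=r'_{4-j}\quad(j\text{ even}),\qquad\tilde\tau_v(r_j)=r'_{2-j}\quad(j\text{ odd}).
\]
Put~$\tilde f=\tilde\tau_v^{-1}\tilde\tau_h$. For even~$j$ we get~$r_{j-3}<\tilde f(r_j)<r_{j-1}$, and in particular~$\tilde f(r_j)>r_{j-4}$.
So the clockwise translation number of~$\tilde f$ is at most~$1/\nu$ turns.
This number equals~$k/P$, where~$P$ is the number of horizontal prongs of~$X$ at~$z$, and~$k$ is the number of steps by which~$\tilde f$ shifts their lifts.

Lift~$\tau_h^0$ and~$\tau_v^0$ by the same formulas.
Then~$\tilde f$ is a product of lifts of the three factors of~\eqref{E:three}. These lifts fix the ends of the vertical sides, of the diagonals and of the horizontal sides, respectively.
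So~$k/P$ is the fractional Dehn twist coefficient at~$z$ of a product of right-handed Dehn twists.
For a pseudo-Anosov class, such a coefficient is positive~\cite[Section 2 and Proposition 3.1]{HKM}.
The prongs are alternately incoming and outgoing, and~$\phi$ preserves their orientations, so~$k$ is even.
Hence~$k\ge2$ and~$P\ge k\nu\ge2\nu$.

Thus each vertex has at least as large an angle in~$X$ as in the tiling.
Both structures have total excess angle~$-2\pi\chi(S)$, and a cone point of~$X$ outside~$V$ would contribute a positive amount. The lemma follows.
\end{proof}

The proof also shows that~$k=2$ at every vertex.

\subsection{Framings}

\begin{lemma}\label{L:framing}
The horizontal vector fields of~$X$ and of the tiling are homotopic through nonvanishing vector fields on~$S\setminus V$.
\end{lemma}

\begin{proof}
The difference of their winding numbers is a class in~$\HH^1(S\setminus V;\Z)$. By Lemma~\ref{L:angles} it extends to~$S$.
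Let~$y\in\HH_1(S;\Z)$ be its Poincar\'e dual. We must show that~$y=0$.
Each antitwist reverses the orientation and preserves both fields up to homotopy. So it changes the sign of the cohomology class, and fixes~$y$.

Two classes that are fixed by an orientation-reversing map have intersection number zero. So~$y\cdot c_F=0$ for all~$F$.
The outer factors of~\eqref{E:three} therefore fix~$y$. Hence so do~$\tau_h^0$, $\tau_v^0$ and the middle factor~$T$.
Up to sign, $y\cdot Ty$ is a combination with positive coefficients of the numbers~$(y\cdot c)^2$, where~$c$ runs over the cores of slope~1. So these numbers vanish.
Thus~$y$ is represented by a cycle in the complement of these cores, which retracts onto the union of the diagonals.
The map~$\tau_h^0$ reverses each diagonal, so~$y=-y$.
\end{proof}

\subsection{Positivity}
A \term{grading} of a smooth oriented arc in~$S\setminus V$ is a continuous real-valued choice of its angle with the horizontal field.
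We fix a homotopy as in Lemma~\ref{L:framing} and use it to identify the gradings for the two fields.
At a transverse crossing of two graded arcs, the one with the larger grading is \term{above} the other.
This does not depend on the field, since the difference of the two gradings never lies in~$\pi\Z$.

Consider two embedded graded arcs in the universal cover of~$S\setminus V$ that join cusps and have linked ends.
Removing bigons leaves one crossing, which is one of the original ones.
Which arc is above at this crossing depends only on the graded isotopy classes of the arcs, since any two positions with a single crossing are isotopic as pairs.
Finally, $f$ preserves the horizontal field up to homotopy. So it acts on graded arcs, uniquely up to a constant in~$2\pi\Z$, and this action preserves the relation ``above''.

\begin{lemma}\label{L:positive}
The form~$dx$ of~$X$ has nonzero periods of the same sign on all sides of the tiling.
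\end{lemma}

\begin{proof}
We first work in the tiling.
In the formula for~$\tau_h$, replace~$(p_F-2)y$ by a smooth function that has the same values at~0 and~1 and is constant near these points. Do the same for~$\tau_v$.
The antitwists are now smooth, and they are isometries near~$V$.
Let~$\tau_h$ act on angles by the decreasing maps that fix~$0$, and~$\tau_v$ by the decreasing maps that fix~$\pi/2$.
Then~$f$ sends every angle~$\ge0$ to an angle~$>\pi/2$.
Grade the horizontal sides by~$0$ and the vertical ones by~$\pi/2$. For all sides~$a,a'$ and all~$n\ge1$, after a small perturbation that makes the arcs transverse,
\begin{equation}\label{E:above}
f^n(a)\text{ is above }a'\text{ at every crossing.}
\end{equation}

Next we identify the corresponding action of~$\phi$.
Near a vertex~$z$, the smoothed map~$f$ adds~$\pi$ to gradings. Its lift~$\tilde f$ from Lemma~\ref{L:angles} subtracts~$\pi$ from the angular position of a ray that leaves~$z$.
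So the grading minus the angular position increases by~$2\pi$.
This increase is always a multiple of~$2\pi$, so it is unchanged by isotopies of the map and homotopies of the field.
Since~$k=2$, the corresponding lift of~$\phi$ subtracts~$2\pi$ from the angular position of each prong.
Hence~$\phi$ preserves the gradings of horizontal directions in~$X$, and therefore those of vertical directions too.

Pull the sides tight in~$X$. Each becomes a chain of saddle connections, which we regard as rounded off near~$V$.
Each saddle connection~$b$ of these chains inherits a constant grading, which is not a multiple of~$\pi/2$.
Let~$A(b)$ be the nearest element of~$\pi\Z$, and let~$B(b)$ be the nearest element of~$\pi/2+\pi\Z$.
As~$n\to\infty$, the grading of~$\phi^n(b)$ tends to~$A(b)$, and that of~$\phi^{-n}(b)$ tends to~$B(b)$.

Let~$b$ and~$b'$ belong to the sides~$a$ and~$a'$.
The segments~$\phi^n(b)$ and~$\phi^{-n}(b')$ follow longer and longer pieces of a horizontal and of a vertical separatrix. Separatrices are dense, so the two segments cross for large~$n$.
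The completed universal cover of~$X\setminus V$ is CAT(0). So the tight lifts of~$\phi^n(a)$ and~$\phi^{-n}(a')$ through this crossing meet nowhere else, and have linked ends.
Applying~$\phi^n$ and using~\eqref{E:above}, we see that the first is above the second. Therefore
\[
A(b)>B(b')\quad\text{for all }b,b'.
\]
Taking~$b=b'$ gives~$B(b)=A(b)-\pi/2$. Then~$A(b)\ge A(b')$ for all~$b,b'$, so~$A$ is constant.
All the saddle connections thus point into one open quadrant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Proposition~\ref{P:patterson} gives (i)$\Rightarrow$(iv), and Proposition~\ref{P:foliation} gives (iv)$\Rightarrow$(ii).
Under~(ii), the product has derivative~$\mathrm{diag}(t^{-2},t^2)$, which gives~(iii).

Assume~(iii), and put~$t=\sqrt\lambda$. By Lemma~\ref{L:positive}, one of the eigenclasses~$\pm[dx]$ is positive on all sides.
By Proposition~\ref{P:linear} it equals~$\omega_u$ for some~$u\in\ker Q_s$, and by~\eqref{E:periods} all weights of~$u$ are positive.
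So~$\gamma$ is reduced, by Theorem~\ref{T:reduced}.
Since~$f$ is pseudo-Anosov, Proposition~\ref{P:foliation} shows that the solution of Proposition~\ref{P:patterson} has no saddle connection. Hence~$\gamma$ is taut.

The stretch factor and the periods are given by Proposition~\ref{P:foliation}.
For a map as in~(iii), the stretch factor is a simple eigenvalue on~$\HH^1(S;\R)$, and the largest one~\cite[Theorem 5.3]{McMullen}.
Since~$f$ fixes~$V$ pointwise, the same is true on~$\HH^1(S,V;\R)$.
The claims on~$\det Q_s$ and~$\ker Q_s$ now follow from Proposition~\ref{P:linear}.
\end{proof}

\noindent{\bf Example.}
The loop on the $(2,3,7)$-orbifold~\cite[Example 4]{DL} has black faces of weighted widths~6 and~7, and one white triangle.
With~$Y=s^2-4$, the matrix of~$Q_s$ is
\[
\begin{pmatrix}Y/3+3&1&-2s\\1&Y/7+1&-s\\-2s&-s&Y+6\end{pmatrix},
\]
and its determinant is~$Y(Y^2+3Y-1)/21$.
So~$\lambda+\lambda^{-1}=(1+\sqrt{13})/2$ and~$\lambda\approx1.722$, in agreement with~\cite{DL}.
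The kernel is spanned by~$u\approx(1.008,\,1.022,\,1)$.

\section{Recovering the orbifold and the proof of Theorem~\ref{T:rigid}}\label{S:rigid}

We write~$\U\gamma$ for the link of~$\gamma$, and~$\sigma$ for the involution~$v\mapsto-v$ of~$\U\OO$.

\begin{proof}[Proof of Theorem~\ref{T:rigid}]
Suppose that the monodromies are conjugate. Condition~(iii) of Theorem~\ref{T:main} is invariant under conjugation, so~$\gamma'$ is taut.

The antitwists are obtained by composing~$\sigma$ with the two half-return maps, which fix the link and, up to a small push, the horizontal or the vertical sides~\cite[Section 4.1]{DL}.
On the link, $\sigma$ exchanges the two lifts of each edge, and these are the SW and NE corners of its square.
So the monodromy relative to the boundary of the fibre is the one given by the lifts~$\tilde f$ of Lemma~\ref{L:angles}. In other words, it is the product~\eqref{E:three}, as in~\cite{Ishikawa}.
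Among the classes relative to the boundary that represent~$f_\gamma$, it is the only one with~$k=2$ at every vertex.
The same holds for~$\gamma'$. So the two open books are isomorphic, and there is a homeomorphism~$(\U\OO,\U\gamma)\to(\U\OO',\U\gamma')$.

Dividing the fundamental groups by their centres gives an isomorphism of cocompact Fuchsian groups. It matches the conjugacy classes of the components of~$\gamma$ and~$\gamma'$, up to inversion.
Every isomorphism of such groups is induced by a homeomorphism of the orbifolds~\cite{Macbeath}. This homeomorphism takes~$\gamma$ to a divide homotopic to~$\gamma'$.

For the converse, note that any diffeomorphism of orbifolds induces an orientation-preserving map of the unit tangent bundles.
So we may assume that~$\gamma$ and~$\gamma'$ are homotopic taut divides on~$\OO$.
Apply the curve shortening flow to the lines of~$\tilde\gamma$.
Each line covers an essential simple closed curve in a hyperbolic annulus, so it stays embedded and converges smoothly to a geodesic~\cite{Grayson}.
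Two lines diverge at infinity. The number of their crossings never increases, and drops at any tangency~\cite{Angenent}.
This number is minimal from the start, so no tangency occurs.
Thus~$\U\gamma$ is isotopic, through oriented $\sigma$-invariant links, to the link of the geodesic representative. The same holds for~$\U\gamma'$.

We obtain two fibrations of the same link complement.
Their classes in~$\HH^1$ agree on all meridians. Both change sign under~$\sigma$, which exchanges two fibres and reverses their orientations~\cite[Section 3.2]{DL}.
The difference of the classes therefore extends to a class on~$\U\OO$ that changes sign under~$\sigma$. Since~$\sigma$ is isotopic to the identity there, the difference is zero.
Fibrations in the same cohomology class are isotopic, so the monodromies are conjugate.
\end{proof}

\section{Stretch factors and the Ba'cfi-construction}\label{S:stretch}

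\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{T:bound}]
Write~$\chi=\chi(\OO)$. We have~$1/\bar p+1/\bar q=(d-|\chi|)/2d<1/2$, so~$s_0=\sqrt{(\bar p-2)(\bar q-2)}$ is greater than~2.
Let~$u$ take the value~$x$ on the black faces and~$y$ on the white ones. With~$Y=s^2-4$,
\[
\frac{Q_s(u)}{2d}=\Big(\frac Y{\bar p}+2\Big)x^2+\Big(\frac Y{\bar q}+2\Big)y^2-2s\,xy.
\]
This binary form has determinant~$Y(s^2-s_0^2)/\bar p\bar q$. So~$Q_{s_0}(u)=0$ for some~$x,y>0$.
The form~$Q_s$ is positive definite for large~$s$. Hence the largest root~$s_1=t_1+t_1^{-1}$ of~$\det Q_s$ is at least~$s_0$.
By Proposition~\ref{P:linear}, $t_1^2>1$ is an eigenvalue of~$f^*$ on~$\HH^1(S,V;\R)$, and so on~$\HH^1(S;\R)$.
The spectral radius on cohomology is at most the largest stretch factor of a pseudo-Anosov piece, and is~1 if there is no such piece~\cite{FLP}.
So~$\lambda\ge t_1^2$, which gives the first inequality.

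If equality holds, then~$s_1=s_0$. So~$Q_{s_0}$ is positive semidefinite and~$u$ lies in its kernel.
For a black face~$F$, this says that~$p_F(s_0y-2x)=(s_0^2-4)x$. Thus~$p_F$ does not depend on~$F$, and the same holds for the white faces.
Conversely, if the weighted widths are constant on each colour, then they equal~$\bar p$ and~$\bar q$, and~$f$ is affine on the tiling with trace~$(\bar p-2)(\bar q-2)-2$.

Finally, $\bar p\bar q\ge4(1/\bar p+1/\bar q)^{-2}=16d^2/(d-|\chi|)^2$. Hence
\[
\big(\lambda^{1/2}-\lambda^{-1/2}\big)^2\ge s_0^2-4=\bar p\bar q\,\frac{|\chi|}d\ge\frac{16\,d\,|\chi|}{(d-|\chi|)^2},
\]
which is the second inequality.
\end{proof}

Dehornoy and Liechti observed that divides on the $(2,3,7)$-orbifold realize the least stretch factors in genus~1 and~2.
The least value of~$\log\lambda$ on a closed surface of genus~$g$ is of order~$1/g$~\cite{Penner}. So the next statement shows that no hyperbolic orbifold does the same in large genus.

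\begin{corollary}
If a divide on a hyperbolic orbifold has a fibre of genus~$g\ge2$, then~$\log\lambda>1/\sqrt{21g}$. This remains true if the points of~$V$ are not marked.
\end{corollary}

\begin{proof}
The two ends of a diagonal have the same angle~$2\pi\nu$, since~$\tau_h$ exchanges them.
The diagonals with~$\nu\ge2$ number at most~$2\sum_{V}(\nu-1)=4g-4$.
Their complement consists of flat cylinders of slope~1, so every horizontal or vertical core crosses one of them.
Hence there are at most~$8g-8$ faces, and~$d-|\chi|\le8g-8$.
Since~$|\chi|\ge1/42$, we get~$d/|\chi|<336g$.
The previous proof gives an eigenvalue~$t_1^2$ on~$\HH^1(S;\R)$ with~$\log t_1^2>4\sqrt{|\chi|/d}$, and the claim follows.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem~\ref{T:construction}]
Let~$\gamma\subset\OO$ be the divide given by Theorem~\ref{T:DL}.
At a double point, each black corner shares an edge with each white corner.
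By hypothesis, we can therefore assign angles in~$(0,\pi)$ to the corners, so that adjacent angles add up to~$\pi$ and the exterior angle at each corner of a face~$F$ exceeds~$2\pi/p_F$.
Define the curvature of~$F$ as~$2\pi/n_F$ minus the sum of its exterior angles. It is negative.
The curvatures add up to~$2\pi\chi(\OO)$, so~$\OO$ is hyperbolic.

For a compact surface~$R$ tiled by lifted faces, $2\pi\chi(R)$ is the sum of the curvatures and of the exterior angles along~$\partial R$.
If~$\gamma$ were not reduced, then~$\tilde\gamma$ would bound a disc with at most two corners. Each exterior angle is less than~$\pi$, so this is impossible.
Two lines with the same endpoints would bound a strip, which covers an annulus without corners. This is impossible as well.
So~$\gamma$ is taut.

Suppose that the weighted widths are at least~$p$ and~$q$, with~$1/p+1/q<1/2$. Then the first part applies, and~$\bar p\ge p$ and~$\bar q\ge q$. So Theorem~\ref{T:bound} gives the bound on~$\lambda$.
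On the torus made of one square, with exponents~$p$ and~$q$, the map~$f$ is affine with trace~$(p-2)(q-2)-2$. So the bound is attained.
If~$1/p+1/q\ge1/2$, the same torus with exponents~$\max(p,2)$ and~$\max(q,2)$ gives a trace in~$[-2,2]$, and~$f$ is not pseudo-Anosov.
For~$p=q=5$ the bound is~$\lambda+\lambda^{-1}\ge7$. It is attained with all widths equal to~5 and all exponents equal to~1, on the torus~$\R^2/\langle(1,1),(5,0)\rangle$.
\end{proof}

\section{Questions}\label{S:questions}

Dehornoy and Liechti ask when a product of two antitwists is pseudo-Anosov~\cite[Question 8.2]{DL}.
Theorem~\ref{T:main} settles this for maps that preserve an orientation of their foliations.
Other pseudo-Anosov maps do occur: the torus made of one square, with exponents~1 and~$q\ge3$, gives the trace~$-q$.

\begin{question}
Which divide monodromies have orientable foliations whose orientations are reversed? Does this happen on a hyperbolic orbifold?
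\end{question}

Theorem~\ref{T:bound} implies that~$\sqrt{d/|\chi(\OO)|}\,\log\lambda>4$.
Divides with black quadrangles and white pentagons give about~$4.16$.

\begin{question}
What is the infimum of this quantity over all taut divides?
\end{question}

\end{document}
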